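\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Weighted modulation and Wiener amalgam spaces]
{A SHORT PROOF OF THE DISCRETE CHARACTERIZATIONS ON WEIGHTED MODULATION AND WIENER AMALGAM SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Chen, Fan and Zhao characterized the product, convolution and embedding relations on weighted modulation and Wiener amalgam spaces by relations between weighted sequence spaces. We give a short proof that treats all these relations at once. It rests on a submean inequality for the short-time Fourier transform with an arbitrary window, which follows in a few lines from Moyal's identity. As applications, we obtain a criterion valid for all exponents and for non-separable weights, and we correct one hypothesis in the original statement.
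\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces go back to Feichtinger \cite{F1} and are now a standard tool in time-frequency analysis and in partial differential equations. See \cite{Gr} for the Banach space theory, \cite{GS,Ra} for exponents below one, and \cite{CCGR} for a recent survey.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and call the support of $\hat f$ the spectrum of $f$. Put $T_xf=f(\cdot-x)$, $M_\xi f(y)=e^{2\pi i\xi\cdot y}f(y)$ and $\pi(z)=M_\xi T_x$ for $z=(x,\xi)$. The short-time Fourier transform of $f\in\Sch'(\R^n)$ with window $\phi\in\Sch(\R^n)\setminus\{0\}$ is
\[
V_\phi f(z)=\langle f,\pi(z)\phi\rangle .
\]
Let $\langle x\rangle=(1+|x|^2)^{1/2}$. The class $\mathscr P(\R^n)$ consists of the positive measurable functions $\omega$ such that $\omega(x+y)\le C\langle y\rangle^s\omega(x)$ for some $C,s\ge0$. We set $\|f\|_{L_{p,\omega}}=\|f\omega\|_{L_p}$, and we speak of norms also when $p<1$.

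\begin{definition}\label{defM}
For $0<p,q\le\infty$ and $\omega,m\in\mathscr P(\R^n)$, the modulation space $\M^{m,\omega}_{p,q}$ is the set of $f\in\Sch'$ with
\[
\|f\|_{\M^{m,\omega}_{p,q}}=\big\|\,\|V_\phi f(x,\xi)\|_{L_{p,\omega}(dx)}\big\|_{L_{q,m}(d\xi)}<\infty .
\]
\end{definition}

\begin{definition}\label{defW}
The Wiener amalgam space $W^{m,\omega}_{p,q}$ is obtained by taking the two norms in the other order:
\[
\|f\|_{W^{m,\omega}_{p,q}}=\big\|\,\|V_\phi f(x,\xi)\|_{L_{q,m}(d\xi)}\big\|_{L_{p,\omega}(dx)} .
\]
\end{definition}

These spaces do not depend on the window. We shall not assume this, since it comes out of the proof.

Product and convolution estimates for spaces of this kind begin with \cite{F2,F1}. Cordero and Nicola \cite{CN} found the sharp exponents in the unweighted Banach case, and power weights were studied in \cite{TJPT}. Guo, Chen, Fan and Zhao \cite{GCFZ} then reduced the problem for general weights to sequence spaces. Their proof uses the frequency-uniform decomposition followed by Shannon sampling, with separate arguments for products, convolutions and embeddings. Later work on exponents below one is concerned mainly with sufficient conditions. It relies on Gabor analysis \cite{BCN,To,TT} or on Wiener amalgam estimates for $V_\phi f$ \cite{TPT}. Gabor expansions also give the discrete characterizations for Wigner distributions in \cite{GCFZ2}.

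In this paper we reprove the theorems of \cite{GCFZ} without these tools. Let $l_{p,\omega}$ be the analogue of $L_{p,\omega}$ on $\Z^n$, and let $L^\Gamma_{p,\omega}$ be the set of $f\in L_{p,\omega}$ with spectrum in $\Gamma$. As in \cite{GCFZ}, $\prod$ denotes a multiple product and $\coprod$ a multiple convolution. For function spaces, $\prod Y_j\subset Y$ means that the product of Schwartz functions extends to a bounded multilinear map $Y_1\times\dots\times Y_J\to Y$. For sequence spaces it means that the corresponding norm inequality holds. The same applies to $\coprod$.

In the three theorems below, all exponents lie in $(0,\infty]$, all weights lie in $\mathscr P(\R^n)$, and $\Gamma\subset\R^n$ is compact with non-empty interior. The letter $X$ stands either for $\M$ throughout or for $W$ throughout, and $j$ runs from $1$ to $J$.

\begin{theorem}[Characterization of product]\label{thmP}
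Let $J\ge2$. If $X=\M$, suppose $p\ge1$. Then $\prod X^{m_j,\omega_j}_{p_j,q_j}\subset X^{m,\omega}_{p,q}$ is equivalent to each of the following:
\begin{enumerate}
\item[(a)] $\prod L^\Gamma_{p_j,\omega_j}\subset L_{p,\omega}$ and $\coprod L^\Gamma_{q_j,m_j}\subset L_{q,m}$;
\item[(b)] $\prod l_{p_j,\omega_j}\subset l_{p,\omega}$ and $\coprod l_{q_j,m_j}\subset l_{q,m}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization of convolution]\label{thmC}
Let $J\ge2$. If $X=W$, suppose $q\ge1$. Then $\coprod X^{m_j,\omega_j}_{p_j,q_j}\subset X^{m,\omega}_{p,q}$ is equivalent to each of the following:
\begin{enumerate}
\item[(a)] $\coprod L^\Gamma_{p_j,\omega_j}\subset L_{p,\omega}$ and $\prod L^\Gamma_{q_j,m_j}\subset L_{q,m}$;
\item[(b)] $\coprod l_{p_j,\omega_j}\subset l_{p,\omega}$ and $\prod l_{q_j,m_j}\subset l_{q,m}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization of embedding]\label{thmE}
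The continuous embedding $X^{m_1,\omega_1}_{p_1,q_1}\subset X^{m,\omega}_{p,q}$ is equivalent to each of the following:
\begin{enumerate}
\item[(a)] $L^\Gamma_{p_1,\omega_1}\subset L_{p,\omega}$ and $L^\Gamma_{q_1,m_1}\subset L_{q,m}$;
\item[(b)] $l_{p_1,\omega_1}\subset l_{p,\omega}$ and $l_{q_1,m_1}\subset l_{q,m}$.
\end{enumerate}
\end{theorem}

These are Theorems 1.3--1.5 of \cite{GCFZ}, regrouped by operation, with one correction. (All our references are to the arXiv version of February 2016.) For convolution on $W$, Theorem 1.3(2) there has the hypothesis $p\ge1$ in place of $q\ge1$. That statement is deduced there from the product theorem for $\M$ by the Fourier transform, which interchanges $p$ and $q$, so $q\ge1$ is the hypothesis that the argument gives. With $p\ge1$ alone the statement is false, as Proposition \ref{counter} shows.

Section 2 shows that short-time Fourier transforms and band-limited functions have majorants of comparable norm that are essentially constant on unit cubes. Section 3 passes from these majorants to sequences and proves the theorems. Section 4 treats more general weights and exponents.

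We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the fixed data: $n$, $J$, $\Gamma$, the exponents, the weights and the chosen auxiliary Schwartz functions. We write $A\sim B$ if $A\lesssim B\lesssim A$. For $\lambda\in\Z^d$ we put $Q_\lambda=\lambda+[-\frac12,\frac12)^d$.

\section{First reduction}

We use three basic facts from \cite[Sections 3.2 and 11.2]{Gr}. Let $f\in\Sch'$ and $\phi,\gamma,\psi\in\Sch$. The function $V_\phi f$ is continuous and of polynomial growth. The map $V_\gamma:\Sch(\R^n)\to\Sch(\R^{2n})$ is continuous. Finally, Moyal's identity holds:
\begin{equation}\label{moyal}
\int_{\R^{2n}}V_\phi f\;\overline{V_\gamma\psi}=\langle f,\psi\rangle\langle\gamma,\phi\rangle .
\end{equation}
The operators $\pi(z)\pi(w)$, $\pi(w)\pi(z)$ and $\pi(z+w)$ differ by unimodular factors, so $|V_\phi(\pi(w)f)|=T_w|V_\phi f|$. For a measurable $H$ of polynomial growth, define $V_\gamma^*H\in\Sch'$ by $\langle V_\gamma^*H,\psi\rangle=\int H\,\overline{V_\gamma\psi}$. Then \eqref{moyal} and the choice $\psi=\pi(z)\phi$ give, respectively,
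\begin{equation}\label{adj}
V_\gamma^*V_\gamma f=\|\gamma\|_2^2\,f,\qquad |V_\phi V_\gamma^*H|\le|H|*|V_\phi\gamma| .
\end{equation}

From now on $E$ denotes a weighted Lebesgue space on $\R^d$ with $d=n$, or one of the mixed-norm spaces of Definitions \ref{defM} and \ref{defW} on $\R^d$ with $d=2n$. We denote by $e$ the corresponding sequence space on $\Z^d$, and the $e$-norm of a function is that of its restriction to $\Z^d$. The step function $\widetilde c=\sum_\lambda c(\lambda)1_{Q_\lambda}$ of a sequence $c$ satisfies $\|\widetilde c\,\|_E\sim\|c\|_e$.

Fix $r\in(0,1]$ not exceeding any of the exponents under consideration. Fix $s\ge0$ such that $\|T_wF\|_E\lesssim\langle w\rangle^s\|F\|_E$ for all the spaces under consideration, and fix $N>2n+s$. For a measurable function $F$ on $\R^d$ put
\[
F^\sharp=\big(|F|^r*\langle\cdot\rangle^{-N}\big)^{1/r}.
\]

\begin{lemma}[Submean inequality]\label{submean}
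If $F=V_\phi f$ with $f\in\Sch'$, or if $F\in\Sch'$ has spectrum in $\Gamma$, then $|F|\lesssim F^\sharp$ everywhere.
\end{lemma}

\begin{proof}
By translation it suffices to prove this at the origin. We shall find $K\in\Sch(\R^d)$ with $K(0)\ne0$ and a constant $A$, both independent of $F$, such that the bounded continuous function $H=|FK|$ satisfies
\begin{equation}\label{rev}
\|H\|_\infty\le A\|H\|_1 .
\end{equation}
This is enough. Indeed, \eqref{rev} gives $\|H\|_\infty\le A\|H\|_\infty^{1-r}\int H^r$, and hence
\[
|F(0)K(0)|^r\le\|H\|_\infty^r\le A\int|F|^r|K|^r\lesssim F^\sharp(0)^r .
\]

If $F=V_\phi f$, take $K=V_\phi\phi$ and apply \eqref{moyal} with $\gamma=\psi=\pi(u)\phi$. Then $|V_\gamma\psi|=|V_\phi\phi|$, and the right side of \eqref{moyal} has modulus $H(u)$. Thus $H(u)\le\int H$ for every $u$, which is \eqref{rev} with $A=1$.

If $F$ has spectrum in $\Gamma$, then it is continuous and of polynomial growth. Take any $K\in\Sch$ with compact spectrum and $K(0)=1$. The spectrum of $FK$ lies in $\Omega=\Gamma+\operatorname{supp}\hat K$, so $\|FK\|_\infty\le\|\widehat{FK}\|_1\le|\Omega|\,\|FK\|_1$.
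\end{proof}

Call a Borel function $G:\R^d\to[0,\infty]$ \emph{moderate} if $G(z+w)\le C\langle w\rangle^CG(z)$ for all $z,w$, with $C$ depending only on the fixed data. Such a function is comparable to $G(\lambda)$ on $Q_\lambda$. If $\|G\|_E<\infty$, it is finite everywhere and of polynomial growth. Directly from the definition,
\begin{equation}\label{mod}
\|G\|_E\sim\|G\|_e,\qquad G*|K|\lesssim G\quad\text{for each fixed }K\in\Sch .
\end{equation}

\begin{proposition}[First reduction]\label{first}\leavevmode
\begin{enumerate}
\item For measurable $F$, the function $F^\sharp$ is moderate and $\|F^\sharp\|_e\sim\|F^\sharp\|_E\lesssim\|F\|_E$.
\item For windows $\phi,\psi$ and $f\in\Sch'$, we have $|V_\psi f|\lesssim(V_\phi f)^\sharp$. Consequently, different windows give equivalent norms, and $\|V_\phi f\|_e\lesssim\|V_\phi f\|_E$.
\item For fixed $K\in\Sch(\R^d)$ and sequences $c\ge0$, we have $\big\|\sum_\lambda c(\lambda)T_\lambda|K|\big\|_E\lesssim\|c\|_e$.
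\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inequality $\langle y+w\rangle^{-N}\lesssim\langle w\rangle^N\langle y\rangle^{-N}$ shows that $F^\sharp$ is moderate. The map $U\mapsto\||U|^{1/r}\|_E^r$ is a weighted Lebesgue or mixed Lebesgue norm with exponents at least one. By Minkowski's integral inequality,
\[
\|F^\sharp\|_E^r\le\int\langle w\rangle^{-N}\|T_wF\|_E^r\,dw\lesssim\|F\|_E^r .
\]

(2) By \eqref{adj}, Lemma \ref{submean} and \eqref{mod},
\[
|V_\psi f|\lesssim|V_\phi f|*|V_\psi\phi|\lesssim(V_\phi f)^\sharp*|V_\psi\phi|\lesssim(V_\phi f)^\sharp .
\]
The consequences follow from (1).

(3) The $r$-th power of the sum is at most $\sum_\lambda c(\lambda)^rT_\lambda|K|^r\lesssim(\widetilde c^{\;\sharp})^r$. Now apply (1).
\end{proof}

\section{Second reduction}

In this section $J\ge1$. A product or convolution with one factor is that factor, so the case $J=1$ covers embeddings.

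Let $\bullet$ be either product or convolution. For functions on $\R^{2n}$, let $\circledast$ act as $\bullet$ in the first variable and as the other operation in the second. Thus
\[
(F\circledast G)(x,\xi)=
\begin{cases}
\int F(x,\eta)\,G(x,\xi-\eta)\,d\eta&\text{if $\bullet$ is the product},\\[2pt]
\int F(y,\xi)\,G(x-y,\xi)\,dy&\text{if $\bullet$ is the convolution}.
\end{cases}
\]
On $\Z^{2n}$ the integrals are replaced by sums. Sufficiency will follow from the next lemma.

\begin{lemma}\label{transfer}
Let $\diamond$ be $\bullet$ or $\circledast$, and suppose $e_1\diamond\dots\diamond e_J\subset e$. If $F_j\in E_j$, then $G=F_1^\sharp\diamond\dots\diamond F_J^\sharp$ is moderate and $\|G\|_E\lesssim\prod\|F_j\|_{E_j}$.
\end{lemma}

\begin{proof}
Translating $G$ by $w$ amounts to translating each factor by a vector of length at most $|w|$, so $G$ is moderate. Cut the integrals defining $G$, if there are any, into unit cubes. Since the factors are moderate, the restriction of $G$ to $\Z^d$ is comparable to the discrete $\diamond$ of their restrictions. Hence
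\[
\|G\|_E\sim\|G\|_e\lesssim\prod\|F_j^\sharp\|_{e_j}\lesssim\prod\|F_j\|_{E_j}.\qedhere
\]
\end{proof}

Necessity will follow from a single test function. Choose $\xi_0$ and $0<\delta<1/(J+1)$ with $B(\xi_0,\delta)\subset\Gamma$. Choose $\phi\in\Sch$ with spectrum in $B(0,\delta)$ such that $\phi\ge0$, and $\phi\ge1$ on $Q_0$. For example, take $\phi(x)=2|\eta(\varepsilon x)|^2$, where $\hat\eta\in C_c^\infty$, $\eta(0)=1$ and $\varepsilon$ is small. By Proposition \ref{first}(2), we may also use $\phi$ as the window.

The $J$-fold product or convolution $\Phi=\phi\bullet\dots\bullet\phi$ is non-negative, and it is positive on the closure of $Q_0$. For a finitely supported $a\ge0$ on $\Z^n$, put $Sa=\sum_ka(k)T_k\phi$. If $a=a_1\bullet\dots\bullet a_J$ with $a_j\ge0$ finitely supported, then
\begin{equation}\label{pos}
Sa_1\bullet\dots\bullet Sa_J\ge\sum_ka(k)T_k\Phi\gtrsim\widetilde a .
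\end{equation}
Indeed, the first inequality is an equality for convolutions, and for products it follows by discarding the non-negative cross terms. By monotone convergence, each of our discrete relations need only be checked on finitely supported non-negative sequences.

\begin{proposition}[Second reduction, band-limited functions]\label{band}
For all exponents in $(0,\infty]$, the relation $L^\Gamma_{p_1,\omega_1}\bullet\dots\bullet L^\Gamma_{p_J,\omega_J}\subset L_{p,\omega}$ holds if and only if $l_{p_1,\omega_1}\bullet\dots\bullet l_{p_J,\omega_J}\subset l_{p,\omega}$.
\end{proposition}

\begin{proof}
\textbf{Necessity.} The Schwartz functions $F_j=M_{\xi_0}Sa_j$ have spectrum in $\Gamma$, and $|F_1\bullet\dots\bullet F_J|=Sa_1\bullet\dots\bullet Sa_J$. By \eqref{pos} and Proposition \ref{first}(3),
\[
\|a_1\bullet\dots\bullet a_J\|_{l_{p,\omega}}\lesssim\|F_1\bullet\dots\bullet F_J\|_{L_{p,\omega}}
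\lesssim\prod\|F_j\|_{L_{p_j,\omega_j}}\lesssim\prod\|a_j\|_{l_{p_j,\omega_j}} .
\]

\textbf{Sufficiency.} For $F_j\in L^\Gamma_{p_j,\omega_j}$, Lemma \ref{submean} gives $|F_1|\bullet\dots\bullet|F_J|\lesssim F_1^\sharp\bullet\dots\bullet F_J^\sharp$. By Lemma \ref{transfer}, $F_1\bullet\dots\bullet F_J$ is defined at every point and satisfies the required estimate.
\end{proof}

Now let $E_j,E$ be mixed-norm spaces on $\R^{2n}$, and let $X_j,X$ be the spaces with norms $\|V_\phi f\|_{E_j}$ and $\|V_\phi f\|_E$.

\begin{proposition}[Second reduction, modulation and Wiener amalgam spaces]\label{tf}
For all exponents in $(0,\infty]$, the relation $X_1\bullet\dots\bullet X_J\subset X$ holds if and only if
\begin{equation}\label{disc}
e_1\circledast\dots\circledast e_J\subset e .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Necessity.} Let $c_j\ge0$ be finitely supported on $\Z^{2n}$, and let $c=c_1\circledast\dots\circledast c_J$. Put $u_{j,l}=S(c_j(\cdot,l))$ and
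\[
f_j=\sum_{\lambda\in\Z^{2n}}c_j(\lambda)\pi(\lambda)\phi=\sum_{l\in\Z^n}M_lu_{j,l}.
\]
Since $|V_\phi f_j|\le\sum_\lambda c_j(\lambda)T_\lambda|V_\phi\phi|$, Proposition \ref{first}(3) gives $\|f_j\|_{X_j}\lesssim\|c_j\|_{e_j}$. Moreover $f=f_1\bullet\dots\bullet f_J=\sum_lM_lU_l$, where
\[
U_l=\sum_{l_1+\dots+l_J=l}u_{1,l_1}\cdots u_{J,l_J}\qquad\text{or}\qquad U_l=u_{1,l}*\dots*u_{J,l},
\]
according as $\bullet$ is the product or the convolution. In the second case the terms with different values of $l$ drop out, because their factors have disjoint spectra.

In both cases $U_l\ge0$, and $U_l\gtrsim c(k,l)$ on $Q_k$ by \eqref{pos}. The spectrum of $U_lT_k\phi$ lies in $B(0,(J+1)\delta)$, which contains no non-zero lattice point. Therefore
\[
V_\phi f(k,l)=\sum_{l'}\widehat{U_{l'}T_k\phi}\,(l-l')=\int U_l\,T_k\phi\gtrsim c(k,l).
\]
By Proposition \ref{first}(2), $\|c\|_e\lesssim\|f\|_X\lesssim\prod\|f_j\|_{X_j}\lesssim\prod\|c_j\|_{e_j}$.

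\textbf{Sufficiency.} For $f\in\Sch$, the function $V_\phi f(x,\cdot)$ is the Fourier transform of $fT_x\overline\phi$, and $V_\phi f(\cdot,\xi)=(M_{-\xi}f)*\overline{\phi(-\,\cdot)}$. Using the first formula for products and the second for convolutions, we get
\begin{equation}\label{hom}
V_\Phi(f_1\bullet\dots\bullet f_J)=V_\phi f_1\circledast\dots\circledast V_\phi f_J\qquad(f_j\in\Sch).
\end{equation}
For arbitrary $f_j\in X_j$, let $H$ be the right side of \eqref{hom}. By Lemmas \ref{submean} and \ref{transfer}, the integrals defining $H$ converge absolutely and $|H|\lesssim G$, where $G$ is moderate and $\|G\|_E\lesssim\prod\|f_j\|_{X_j}$. In particular $H$ has polynomial growth, so
\[
P(f_1,\dots,f_J)=\|\Phi\|_2^{-2}\,V_\Phi^*H
\]
defines a multilinear map into $\Sch'$. By \eqref{adj} and \eqref{hom}, $P$ agrees with $f_1\bullet\dots\bullet f_J$ on Schwartz functions. For $J=1$ it is the identity on all of $X_1$. Finally, \eqref{adj} and \eqref{mod} give
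\[
|V_\phi P(f_1,\dots,f_J)|\lesssim G*|V_\phi\Phi|\lesssim G ,
\]
so $P$ is bounded from $X_1\times\dots\times X_J$ to $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmP}, \ref{thmC} and \ref{thmE}]
Proposition \ref{band} shows that (a) and (b) are equivalent. By Proposition \ref{tf}, it remains to compare (b) with \eqref{disc}. Let $\delta_0$ be the unit mass at $0\in\Z^n$. Testing \eqref{disc} on $c_j=a_j\otimes\delta_0$ and on $c_j=\delta_0\otimes a_j$ gives the two relations in (b).

Conversely, assume (b), let $c_j\ge0$ be finitely supported, and put $c=c_1\circledast\dots\circledast c_J$. Let $t$ be the outer variable of the mixed norm, which is frequency for $\M$ and position for $W$. Let $c_j^t$ and $c^t$ be the slices at $t$, and let $\beta_j(t)$ and $\beta(t)$ be their inner norms. One relation in (b) concerns the inner norms and the other concerns the outer norms.

If $J=1$, or if $\circledast$ multiplies in $t$, then $c^t=c_1^t*\dots*c_J^t$. The inner relation then gives $\beta\lesssim\beta_1\cdots\beta_J$. Otherwise
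\begin{equation}\label{slice}
c^t=\sum_{t_1+\dots+t_J=t}c_1^{t_1}\cdots c_J^{t_J}.
\end{equation}
This occurs for products on $\M$ and for convolutions on $W$, exactly the cases in which the inner exponent of the target is assumed to be at least one. The triangle inequality and the inner relation then give $\beta\lesssim\beta_1*\dots*\beta_J$. In either case the outer relation yields \eqref{disc}.
\end{proof}

\begin{remark}
We compare the proof with earlier work and record what it borrows.

The passage from \eqref{rev} to the exponent $r$ is the classical proof of Nikol'skij's inequality, and the band-limited half of Lemma \ref{submean} is classical; see \cite[Chapter 1]{Tr}. For a Gaussian window, a submean inequality follows from subharmonicity, as in \cite{GS}. The norm estimates of Proposition \ref{first} are known in various forms \cite{GS,Ra,TPT}. The bound $H(u)\le\int H$ can also be read off from the formula for the Fourier transform of a product of two ambiguity functions \cite{Su}. Identity \eqref{hom} is standard and underlies the sufficient conditions in \cite{BCN,To,TT}. Testing on non-negative band-limited bumps is taken from \cite{GCFZ}, and criteria of the form \eqref{disc} appear for Wigner distributions in \cite{GCFZ2}.

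The step for which we know no earlier source is the choice $\gamma=\psi=\pi(u)\phi$ in Moyal's identity as a proof of
\[
\|\phi\|_2^{2r}\,|V_\phi f(z)|^r\le\int|V_\phi f(z+w)|^r\,|V_\phi\phi(w)|^r\,dw\qquad(0<r\le1)
\]
for every Schwartz window. With it, one majorant $F^\sharp$ replaces the frequency-uniform norm, the convolution inequality for $p<1$, the lemmas on independence of $\Gamma$ and the sampling theorem used in \cite{GCFZ}. It also replaces the Gabor expansions and amalgam convolution theorems of the later proofs. No density argument occurs, so infinite exponents need no separate treatment.
\end{remark}

\section{Applications for more general weights and exponents}

The product form $\omega(x)m(\xi)$ of the weight and the restriction on the inner exponent were used only to compare \eqref{disc} with (b). We have therefore also proved the following.

\begin{corollary}
Proposition \ref{tf} holds for all exponents in $(0,\infty]$ and for arbitrary weights in $\mathscr P(\R^{2n})$. Each of the spaces $X_1,\dots,X_J,X$ may be of modulation type or of Wiener amalgam type, independently of the others.
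\end{corollary}

For an inner exponent below one, \eqref{disc} is thus the exact criterion. It can be strictly stronger than (b), even without weights.

\begin{proposition}\label{counter}
Let $0<\rho<1$ and let all weights equal $1$. Then both relations
\[
W_{2,\rho}*W_{2,\rho}\subset W_{\infty,\rho},\qquad \M_{\rho,2}\cdot\M_{\rho,2}\subset\M_{\rho,\infty}
\]
are false, although the corresponding condition {\rm(b)} holds for each.
\end{proposition}

\begin{proof}
In both cases (b) consists of the true relations $l_2*l_2\subset l_\infty$ and $l_\rho\cdot l_\rho\subset l_\rho$. For the first relation, take a finite set $A\subset\Z^n$, and let $c_1$ and $c_2$ be the indicator functions of $\{(l,l):l\in A\}$ and $\{(-l,l):l\in A\}$. Then $\|c_1\|_{e_1}=\|c_2\|_{e_2}=|A|^{1/2}$. On the other hand, $c_1\circledast c_2=\delta_0\otimes1_A$ has norm $|A|^{1/\rho}$. So \eqref{disc} fails as $|A|\to\infty$, and Proposition \ref{tf} applies. For the second relation, interchange the two variables.
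\end{proof}

Hence the hypothesis $p\ge1$ in Theorem \ref{thmP} and the hypothesis $q\ge1$ in Theorem \ref{thmC} cannot be dropped. The first example has $p=\infty$, so it also shows that the correction to \cite[Theorem 1.3(2)]{GCFZ} made in Section 1 is necessary.

\end{document}
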